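# Gaussian Tails of the Fermi Edge Spectrum in Non-equilibrium States of Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fermi edge singularity for a general non-equilibrium distribution of electrons. We prove that the tunneling current is infinitely differentiable unless the distribution is a structured Fermi sea with finitely many edges. We also prove that the spectral weight at a distance larger than $W$ below the edges is $\exp(-W^2/4\kappa)$ to logarithmic accuracy. The constant $\kappa$ solves an electrostatic problem and does not depend on the scattering phase. For a double-step distribution of width $U$ the law is $\exp(-8W^2/U^2)$, and for a sea with one inverted band $\kappa$ is given by an elliptic integral. The law persists for a finite band with an energy-dependent phase.

## 1. Introduction

When an electron tunnels onto a quantum dot, the new charge suddenly starts to scatter the electrons of the lead. If the lead is in its ground state, the current vanishes below a threshold and follows a power law above it. This is the Fermi edge singularity (FES), known from X-ray absorption [1–4] and from tunneling [5, 6].

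Out of equilibrium the spectrum is richer. Bettelheim, Kaplan and Wiegmann [7] considered a *structured sea*, whose occupation $n(\epsilon)$ jumps between 1 and 0 at $p$ edges $E_i$. For a constant scattering phase $\pi a$ they found a resonance at every edge,

$$I(\omega)\propto|\omega-E_i|^{pa^2\mp2a}.\tag{1}$$

Here $\omega$ is the bias in energy units, and the upper sign applies at the top of a filled band.

This law covers a special class of states, and only the vicinity of finitely many voltages. Two questions remain. Which other distributions produce resonances? And how large is the current far below the edges, where the gas itself must supply the energy of the transition? We answer both.

Let $0\le n(\epsilon)\le1$ be measurable. Let $[0,U]$, with $U>0$, be the smallest interval such that $n=1$ below it and $n=0$ above it. Let $0<|a|<1/2$. Our first result shows that the hypothesis behind (1) is necessary:

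*Unless $n$ equals almost everywhere a structured sea with finitely many edges, $I(\omega)$ is infinitely differentiable.*

For the main result, assume that $\{n>0\}$ and $\{n<1\}$ are finite unions of intervals, up to null sets. This includes all multi-step distributions. *Then, as $W\to\infty$,*

$$\ln\int_{-\infty}^{-W}I(\omega)\,d\omega=-\frac{W^2}{4\kappa}\,\bigl(1+o(1)\bigr),\tag{2}$$

$$\kappa=\sup_\rho F(\rho),\qquad F(\rho)=\int x\rho(x)\,dx+\iint\ln|x-y|\,\rho(x)\rho(y)\,dx\,dy.\tag{3}$$

The supremum runs over *admissible* densities. These are bounded, compactly supported and neutral ($\int\rho=0$), with $\rho\le0$ where $n=0$ and $\rho\ge0$ where $n=1$. Positive charge represents holes and negative charge represents particles.

The law has the following properties.

(i) The constant $\kappa$ does not depend on $a$. It depends on $n$ only through the two sets where holes and particles can be created.

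(ii) One always has $0<\kappa\le U^2/32$. Equality holds exactly when $n>0$ in the upper half of $[0,U]$ and $n<1$ in the lower half. Thus a double step of any height gives $\exp(-8W^2/U^2)$, and no state of width $U$ has a heavier tail.

(iii) For the simplest sea of Ref. [7], with three edges, $\kappa$ is given explicitly by (22) below.

(iv) Eq. (2) also holds for a point potential of any strength in a finite band, where the phase depends on energy (Appendix B).

Eq. (2) gives the leading term of the logarithm only, and it is not uniform as $a\to0$. We do not treat potentials of higher rank that mix several channels.

The non-equilibrium FES has a long history. Tanguy and Combescot [8] found a family of satellite thresholds. Refs. [9, 10] showed that partial occupation broadens the resonances, so for multi-step distributions our first result confirms their picture. Gutman, Gefen and Mirlin [11] and Protopopov, Gutman and Mirlin [12] described all satellites by a sum over Fisher–Hartwig branches, whose leading terms were proved by Deift, Its and Krasovsky [13]. This description remains the standard tool [14]. It is an expansion at long real time and does not determine the far tail.

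The suppression of the tail has been seen numerically [15, 16]. The closest analytical statement known to us is that of Segal, Reichman and Millis [17]. Following Mitra and co-workers, they obtained $\exp[-(W/U)\ln(W/U)]$ for an impurity between two biased leads. This is the tail that independent particle–hole pairs would produce. In the models treated here the true decay is faster, because the pairs repel each other.

For a double step the problem is related to Painlevé V [18], whose generic tau functions grow as $\exp(t^2/32)$ along one ray [19, 20]. This agrees with (ii), but we do not use it. We work in the particle–hole basis of Refs. [4, 7], extended to partial occupation, and estimate the resulting Coulomb gas in the manner familiar from random matrices [21].

## 2. Tunneling current

We set $\hbar=1$ and, except in Section 6, $U=1$. Take levels $\epsilon_k=k\Delta$, $k\in\mathbb Z$, with $1/\Delta$ an integer. A state $|\Omega\rangle$ is labelled by its set of occupied levels. The initial state contains all $k<0$, together with $Q$ levels of the window $0\le k<1/\Delta$.

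The density modes $b_m=\sum_kc_k^\dagger c_{k+m}$, $m\geq1$, obey $[b_m,b_{m'}^\dagger]=m\delta_{mm'}$. They define the vertex operator

$$V_\alpha=\exp\Bigl(\alpha\sum_{m\ge1}\frac{b_m^\dagger}{m}\Bigr)\exp\Bigl(-\alpha\sum_{m\ge1}\frac{b_m}{m}\Bigr).\tag{4}$$

As in Refs. [3, 7], switching on the potential corresponds to $\alpha=-a$. Switching it on while adding an electron corresponds to $\alpha=1-a$. For $\operatorname{Im}\tau<0$ the golden rule gives

$$G_\alpha(\tau)=\int e^{-i\omega\tau}I_\alpha(\omega)\,d\omega=\lim_{\Delta\to0}\Delta^{\alpha^2}\sum_J|\langle J|V_\alpha|\Omega\rangle|^2e^{-i\tau(E_J-E_\Omega+\alpha\Delta Q)}.\tag{5}$$

The term $\alpha\Delta Q$ accounts for the shift of the levels. The current is $I=I_{1-a}$, understood at first as a positive measure, and $G_{-a}$ is the contribution of closed loops. The limit is taken along states for which $\Delta\sum_{k\in\Omega}\delta_{\epsilon_k}$ tends weakly to $n(\epsilon)d\epsilon$.

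Eq. (5) is our definition of the model. Below, $C$ and $c$ denote positive constants independent of $\Delta$ and of $\tau$.

## 3. Fredholm determinant

We first show that the limit exists and that it suffices to study the closed loops.

Put $\tau=-is$ with $s>0$, and $\xi=e^{-s\Delta/2}$. The sum in (5) is $\xi^{2\alpha Q}$ times the squared norm of $e^{-sH/2}V_\alpha e^{sH/2}|\Omega\rangle$. The conjugation multiplies $b_m^\dagger$ by $\xi^m$ and $b_m$ by $\xi^{-m}$. Commuting the two exponentials that meet in the middle of the norm turns it into

$$(1-\xi^2)^{-\alpha^2}\,\Bigl\|\exp\Bigl(\alpha\sum_m\frac{\xi^m-\xi^{-m}}{m}\,b_m\Bigr)|\Omega\rangle\Bigr\|^2 .$$

The remaining operator only lowers electrons, so the levels $k<0$ are frozen. In the window it is the second quantization of $X_\alpha=(1-S/\xi)^\alpha(1-\xi S)^{-\alpha}$, where $S$ lowers a level by one and annihilates level 0. The expression under the limit in (5) is therefore

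$$\Bigl(\frac{\Delta}{1-\xi^2}\Bigr)^{\alpha^2}\det B_\alpha\big|_\Omega,\qquad B_\alpha=\xi^{2\alpha}X_\alpha^\dagger X_\alpha,\tag{6}$$

with the matrix restricted to the occupied levels of the window.

Expand $X_\alpha$ in powers of $(\xi^{-1}-\xi)S(1-\xi S)^{-1}$. Its entry at energy distance $u>0$ from the diagonal is $\Delta\chi(u)+o(\Delta)$, uniformly in $u$, where

$$\chi(u)=-\alpha s\,e^{-su/2}\,{}_1F_1(1-\alpha;2;su).$$

Hence the entries of $B_\alpha-1$ are $\Delta K_s(\epsilon_k,\epsilon_l)+o(\Delta)$, with

$$K_s(x,y)=\chi(|x-y|)+\int_0^{\min(x,y)}\chi(x-u)\chi(y-u)\,du.\tag{7}$$

On the diagonal, the term $\chi(0)$ comes from the factor $\xi^{2\alpha}$. By Hadamard's inequality we may pass to the limit in the Fredholm series:

$$G_\alpha(-is)=s^{-\alpha^2}D_\alpha(s),\qquad D_\alpha(s)=\det(1+nK_s)_{L^2(0,1)}.\tag{8}$$

The limit depends only on $n$. Averaging (6) over independent occupations with probabilities $n$ gives the same series, so mixed states are included.

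By the continuity theorem for Laplace transforms, (8) is the transform of a positive measure, and (5) converges for all $\operatorname{Im}\tau<0$. The measure is non-zero because $D_\alpha(0)=1$. Thus $G_\alpha(-is)>0$.

To remove the open line, use the identity

$$(1-\xi S^\dagger)(1-\xi S)-(\xi-S^\dagger)(\xi-S)=(1-\xi^2)(1-S^\dagger S).$$

It shows that $1-B_1$ is non-negative and of rank one. Since $\det B_1=e^{-s}$, we have $e^{-s}\le B_1\le1$. It follows that $B_{\alpha+1}=\xi^{2\alpha}X_\alpha^\dagger B_1X_\alpha$ lies between $e^{-s}B_\alpha$ and $B_\alpha$, and differs from $B_\alpha$ by rank one. Therefore

$$e^{-s}D_\alpha(s)\le D_{\alpha+1}(s)\le D_\alpha(s).\tag{9}$$

From now on $\alpha=-a$.

## 4. Matrix elements

Appendix A shows that for every $\Omega$

$$\frac{\langle J|V_\alpha|\Omega\rangle}{\langle\Omega|V_\alpha|\Omega\rangle}=\pm\det\,[T_{lk}]_{\,l\in J\setminus\Omega,\ k\in\Omega\setminus J},\qquad\|T\|\le\tan\pi|a|,\tag{10}$$

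where

$$T_{lk}=\frac{\alpha\,w_k}{w_l\,(l-k)},\qquad w_k=\lim_{L\to\infty}(L\Delta)^{-\alpha}\prod_{j\in\Omega,\ j\ge-L,\ j\ne k}\Bigl(1+\frac{\alpha}{k-j}\Bigr).\tag{11}$$

Up to a sign, $T$ is the operator with kernel $1/(y-x)$ from $L^2(\nu_h)$ to $L^2(\nu_p)$, where

$$\nu_h=|\alpha|\Delta\sum_{k\in\Omega}w_k^2\,\delta_{\epsilon_k},\qquad\nu_p=|\alpha|\Delta\sum_{l\notin\Omega}w_l^{-2}\,\delta_{\epsilon_l}.$$

We need three estimates, all uniform in $\Delta$ and $\Omega$. Apart from the normalization in (11) and a bounded term, $\ln w_k$ equals $\alpha\sum_{j}(k-j)^{-1}$. Summation gives the first estimate,

$$\ln w_k=-\alpha\ln|\epsilon_k|+O(1)\qquad(\epsilon_k\le-1\ \text{ or }\ \epsilon_k\ge2).\tag{12}$$

Next, for every interval $\mathcal I$ of length $\ell\ge\Delta$ there is a number $c_{\mathcal I}$ such that

$$\Delta\sum_{\epsilon_k\in\mathcal I}|\ln w_k-c_{\mathcal I}|\le C\ell.\tag{13}$$

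Indeed, the levels $j$ within distance $\ell$ of $\mathcal I$ contribute a sum with bounded mean square, since the matrix $(k-j)^{-1}$ has norm $\pi$. The contribution of the other levels varies by $O(1)$ across $\mathcal I$. Together, (12) and (13) bound $\Delta\sum|\ln w_k|$ on each fixed bounded interval.

Finally, test $T$ on the indicators of $[-1,1]$ and $[2,3]$. By (10), the product $\nu_h([-1,1])\,\nu_p([2,3])$ is bounded. By (12), its second factor is bounded below. The same argument applies with holes and particles exchanged, so

$$\nu_h([-1,1])+\nu_p([0,2])\le C.\tag{14}$$

Let $T_s$ have the kernel $e^{s(x-y)/2}/(y-x)$. Summing the squared minors (10) gives, for $s\ge1$,

$$\frac{G_\alpha(-is)}{G_\alpha(-i)}=e^{O(s)}\lim_{\Delta\to0}\mathcal R(s),\qquad\mathcal R(s)=\frac{\det(1+T_s^\dagger T_s)}{\det(1+T_1^\dagger T_1)}.\tag{15}$$

Each determinant diverges as $\Delta\to0$ because of soft pairs. We will estimate their ratio uniformly in $\Delta$.

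## 5. Coulomb gas

In this section we prove that

$$\kappa s^2-o(s^2)\le\ln G_\alpha(-is)\le\kappa s^2+O(s\ln s),\qquad s\to\infty.\tag{16}$$

Let $\Sigma_h$ and $\Sigma_p$ be the finite unions of closed intervals that agree, up to null sets, with $\{n>0\}$ and $\{n<1\}$. We choose states whose occupied levels lie in $\Sigma_h$ and whose empty levels lie in $\Sigma_p$. To do so, fill level $k$ when the integer part of $\Delta^{-1}\int_0^xn$ increases between $x=\epsilon_k$ and $x=\epsilon_{k+1}$. Then correct the finitely many levels next to the endpoints of the two sets.

Give $m$ holes $x_j$ the charge $q=+1$ and $m$ particles $y_i$ the charge $q=-1$, and denote all $2m$ positions by $z_i$. Cauchy's determinant formula reads

$$\ln|\det T_s(y_i,x_j)|^2=s\sum_iq_iz_i+\sum_{i\ne j}q_iq_j\ln|z_i-z_j|.\tag{17}$$

**Separation of soft pairs.** Put $N=\lceil10s\rceil$. We claim that

$$T_s=T_1+R+Z,\qquad\|Z\|_1\le C,\tag{18}$$

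where $\|\cdot\|_1$ is the trace norm. The kernel of $R$ is a polynomial of degree less than $N$ on the rectangle $-1\le x\le1$, $0\le y\le2$, and vanishes outside it. In particular, $R$ has rank at most $N$.

On the rectangle, the kernel of $T_s-T_1$ is

$$-\sum_{j\ge0}\frac{s^{j+1}-1}{2^{j+1}(j+1)!}\,(x-y)^j.$$

Let $R$ consist of the terms with $j<N$. By (14), the kernel $(x-y)^j$ has trace norm at most $C3^j$. The remaining terms are therefore bounded, both in trace norm and pointwise.

The rest of the domain consists of the regions $\{y>2\}$ and $\{y\le 2,\ x<-1\}$. There we write the kernel of $T_s$ as $\int_{s/2}^\infty e^{-u(y-x)}du$. By (12) and (14), the integrand is a rank-one operator of norm at most $Ce^{-u}$ in each region. The same holds for $T_1$, which proves (18).

Now write $\mathcal R=\det Y^\dagger Y$ with

$$Y=\begin{pmatrix}1\\T_s\end{pmatrix}(1+T_1^\dagger T_1)^{-1/2}.$$

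For $s=1$ this operator is an isometry. We denote singular values, in decreasing order, by $\sigma_j$.

**Upper bound.** Weyl's inequality gives $\sigma_j(Y)\le1+\sigma_j(R+Z)$. Using $\det(1+|R+Z|)\le\det(1+|R|)\det(1+|Z|)$ [22], and then (14), we obtain

$$\mathcal R\le C\,2^N\det(1+R^\dagger R)\le C\,2^N\max_{m\le N}\ \max_{x_j,\,y_i}|\det R(y_i,x_j)|^2 .$$

Here $x_j\in\Sigma_h\cap[-1,1]$ and $y_i\in\Sigma_p\cap[0,2]$.

The last determinant is a polynomial of degree less than $N$ in each variable. For such a polynomial, Markov's inequality gives $\max|f'|\le2N^2\ell^{-1}\max|f|$ on an interval of length $\ell$. Take $\eta=cN^{-2}$ with $c$ small. At the cost of a factor 2 per variable, we may then restrict the $x_j$ to the grid $2\eta\mathbb Z$ and the $y_i$ to the grid $\eta+2\eta\mathbb Z$. The determinant vanishes if two like charges coincide, so we may assume that all distances are at least $\eta$.

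At such points $|R-T_s|\le C/\eta$. Expand $\det R$ in minors of $T_s$ and complementary minors of $R-T_s$. There are at most $4^m$ terms, and each complementary minor is at most $m!\,(C/\eta)^m$. Thus $\ln\mathcal R$ is bounded by the largest value of (17) over these configurations, plus $O(N\ln N)$.

Spread each charge uniformly over an adjacent interval of length $\eta/N$ inside $\Sigma_h$ or $\Sigma_p$. This changes each pair term by $O(1/N)$ and adds self-energies of order $\ln N$. If $s\rho$ denotes the resulting density, then $\rho$ is admissible, and (17) equals

$$s^2F(\rho)+O(N\ln N)\le\kappa s^2+O(N\ln N).\tag{19}$$

This proves the upper bound in (16).

**Lower bound.** By (10), $Y^\dagger Y\ge\cos^2\pi a$. By (18), on a subspace of codimension at most $N$, the quadratic form of $Y^\dagger Y-1$ agrees with that of an operator of bounded trace norm. The min–max principle then shows that the eigenvalues of $Y^\dagger Y$ below 1 have a product of at least $e^{-CN}$. Also $\sigma_j(Y)^2\ge\cos^2\!\pi a\,(1+\sigma_j(T_s)^2)$. Hence

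$$\mathcal R\ge e^{-CN}\prod_{j\le N}\bigl(1+\sigma_j(T_s)^2\bigr).$$

Consider a trial density $\rho=f_hn-f_p(1-n)$. Here $f_h,f_p\ge0$ are continuous, have disjoint compact supports, and satisfy $\int f_hn=\int f_p(1-n)=\beta>0$. Let $T'$ be the block of $T_s$ between these supports. Then $\sigma_j(T')\le\sigma_j(T_s)$.

The same block of $T_1$ has bounded Hilbert–Schmidt norm, so (18) gives $\sum_{j>N}\sigma_j(T')^2\le C$. With $m=\lfloor\beta s\rfloor$ we get

$$\mathcal R\ge e^{-CN}\det(1+T'^\dagger T')\ge\frac{e^{-CN}}{m!^2}\int|\det T'(y_i,x_j)|^2\,d\nu_h^m\,d\nu_p^m.$$

Sample the holes independently from the occupied levels, with probabilities proportional to $f_h$. Sample the particles in the same way from the empty levels, using $f_p$. These two laws have bounded relative entropy with respect to $\nu_h$ and $\nu_p$, because $\Delta\sum|\ln w_k|$ is bounded.

Apply Jensen's inequality to the integrand plus a constant $\theta>0$. Let $\Delta\to0$ and then $\theta\to0$. The logarithm of the integral is then at least the mean of (17), minus $Cm$, where the points are now drawn from the densities $f_hn/\beta$ and $f_p(1-n)/\beta$. This mean is $s^2F(\rho)+O(s)$. Thus

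$$\ln G_\alpha(-is)\ge s^2F(\rho)-O(s\ln s).$$

It remains to approximate an arbitrary admissible $\rho$ by trial densities. Restrict its positive part to a compact subset of $\{\rho>0,\ n>\delta\}$, and its negative part to a compact subset of $\{\rho<0,\ n<1-\delta\}$. Approximate the quotients by $n$ and by $1-n$ with continuous functions, and rescale to restore neutrality. As $\delta\to0$ this approximates $\rho$ in $L^2$ on a fixed interval, where $F$ is continuous. This completes the proof of (16).

By (9), the bounds (16) hold for $G_{1-a}$ as well.

## 6. Electrostatic problem

We restore $U$. There is a set of positive measure in $\{n>0\}$ that lies above one in $\{n<1\}$. A weak dipole placed on these sets has $F>0$, so $\kappa>0$.

To compute $\kappa$, suppose that $\rho_*\in L^r$, $r>1$, is neutral and compactly supported. Suppose also that

$$g(x)=x+2\int\ln|x-y|\,\rho_*(y)\,dy-\text{const}$$

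vanishes on the support of $\rho_*$. Expanding $F$ around $\rho_*$ gives, for every admissible $\rho$,

$$F(\rho)=\frac12\int x\rho_*\,dx+\int g\rho\,dx-\int_0^\infty|\hat\rho(t)-\hat\rho_*(t)|^2\,\frac{dt}{t},\tag{20}$$

where the hat denotes the Fourier transform. If $g\le0$ on $\Sigma_h$ and $g\ge0$ on $\Sigma_p$, it follows that $\kappa\le\frac12\int x\rho_*$. Equality holds when $\rho_*$ has admissible signs, as one sees by truncating it.

**Universal bound.** Measure $x$ from the centre of the window and take

$$\rho_*(x)=\frac{x}{2\pi\sqrt{U^2/4-x^2}},\qquad|x|<U/2.$$

Then $g=0$ inside the window and $g=\operatorname{sgn}(x)\sqrt{x^2-U^2/4}$ outside. The sign conditions on $g$ hold for every $n$, so $\kappa\le U^2/32$.

Equality holds under the condition stated in (ii). If that condition fails, every admissible $\rho$ has the wrong sign on some fixed interval. The last term of (20) then stays away from zero, and the inequality is strict.

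**Three edges.** Let $(E_1,E_2)$ be empty and $(E_2,E_3)$ filled. If the two intervals have equal length, then $\kappa=U^2/32$. Otherwise we may assume, after a particle–hole reflection, that $E_2-E_1<E_3-E_2$. Put

$$\Phi(z)=(z-d)\sqrt{\frac{z-b}{(z-E_1)(z-E_2)(z-E_3)}},\qquad2d=E_1+E_2+E_3-b,$$

so that $\Phi=1+O(z^{-2})$ at infinity. Choose $b\in(E_2,E_3)$ such that

$$\int_{E_2}^{b}\Phi(x)\,dx=0.\tag{21}$$

Such a point exists, because the integral is negative for $b$ near $E_2$ and positive at $b=E_3$. Necessarily $E_2<d<b$.

Define $\rho_*=-\operatorname{Im}\Phi(x+i0)/2\pi$. Then $\Phi(z)=1+2\int\rho_*(y)(z-y)^{-1}dy$ and $g'=\operatorname{Re}\Phi$. The density is negative on $(E_1,E_2)$, positive on $(b,E_3)$ and zero elsewhere. By (21), $g$ vanishes on both intervals for one choice of the constant.

The signs of $\Phi$ give $g\le0$ on $(-\infty,E_1)$ and on $(E_2,b)$, and $g\ge0$ on $(E_3,\infty)$. So $\rho_*$ is optimal. The coefficient of $z^{-2}$ in $\Phi$ equals $4\kappa$, which yields

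$$\kappa=\frac{E_1^2+E_2^2+E_3^2-b^2-2d^2}{16}.\tag{22}$$

## 7. The leading asymptote

Write $G=G_{1-a}$, and let $\mathcal J(W)$ be the integral in (2). Positivity of $I$ gives $\mathcal J(W)\le e^{-sW}G(-is)$. At $s=W/2\kappa$, Eq. (16) yields

$$\ln\mathcal J(W)\le-\frac{W^2}{4\kappa}+O(W\ln W).$$

For the opposite bound we use the standard exponential tilt. Fix $\theta>0$ and put $s=(1+\theta)W/2\kappa$ and $t=\theta W/2\kappa$. In $G(-is)=\int e^{-s\omega}I\,d\omega$, the regions $\omega>-W$ and $\omega<-(1+2\theta)W$ contribute at most

$$e^{tW}G(-i(s-t))\qquad\text{and}\qquad e^{-t(1+2\theta)W}G(-i(s+t)),$$

respectively. By (16), both equal $\exp[\kappa s^2-\kappa t^2+o(W^2)]$ and are negligible. The interval between these regions therefore carries at least half of $G(-is)$. Hence

$$\ln\mathcal J(W)\ge\kappa s^2-s(1+2\theta)W-o(W^2)=-(1+\theta)(1+3\theta)\frac{W^2}{4\kappa}-o(W^2).$$

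Letting $\theta\to0$ proves (2).

For several independent channels the functions $G$ multiply. The same argument then gives (2) with $\kappa$ replaced by the sum over the channels.

## 8. Absence of resonances

Now let $n$ be any measurable distribution that is not a structured sea with finitely many edges. We show that $G(t-i)$ decays faster than every power of $t$.

By (10), $e^{-H/2}V_\alpha|\Omega\rangle$ is a Slater determinant whose occupied subspace is the graph of $T_1$. At finite $\Delta$, the ratio $|G_\alpha(t-i)|/G_\alpha(-i)$ is the overlap of this normalized state with its evolution over time $t$. As in Anderson's argument [23], its square is $\prod_j\cos^2\vartheta_j\le\exp(-\sum_j\sin^2\vartheta_j)$, where $\vartheta_j$ are the angles between the two subspaces.

The evolved subspace is the graph of $\tilde T=e^{-ity}T_1e^{itx}$. The sines are the singular values of

$$(1+\tilde T\tilde T^\dagger)^{-1/2}(\tilde T-T_1)(1+T_1^\dagger T_1)^{-1/2}.$$

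Passing from $\alpha$ to $\alpha+1$ adds one orbital to each subspace (Appendix A). This changes $(\sum_j\sin^2\vartheta_j)^{1/2}$ by at most a constant. Using the norm bound in (10), we find

$$|G(t-i)|\le C\exp\Bigl(-c\,\liminf_{\Delta\to0}\iint\frac{\sin^2\frac{t(x-y)}{2}}{(x-y)^2}\,e^{x-y}\,d\nu_h(x)\,d\nu_p(y)\Bigr).\tag{23}$$

There is a $\delta>0$ with the following property. For every $p$ and all sufficiently small $\ell$, one can find $p$ disjoint intervals of length $\ell$ in $[-1,2]$ on which the mean of $n$ lies in $[\delta,1-\delta]$. There are two cases.

- If $0<n<1$ on a set of positive measure, centre the intervals at Lebesgue points where $2\delta<n<1-2\delta$.
- Otherwise there are arbitrarily long alternating sequences of density points of $\{n=1\}$ and $\{n=0\}$. Slide an interval from one point to the next until the mean is $1/2$.

Take such an interval with $\ell\ge1/|t|$. On its square, $n(x)(1-n(y))\,dx\,dy$ has mass at least $\delta^2\ell^2$. Remove the pairs with $|x-y|\le\theta\ell$ or $|\sin\frac{t(x-y)}2|\le\theta$. They occupy an area of at most $C\theta\ell^2$, so half of the mass remains if $\theta=\theta(\delta)$ is small.

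By (13) and Jensen's inequality, the mean of $w_k^2/w_l^2$ over the remaining pairs is bounded below in terms of $\delta$ and $a$. These pairs therefore contribute to the integral in (23) at least a positive constant, which is independent of $\ell$, $t$ and $p$.

The lengths $\ell=\theta^j$ give disjoint sets of pairs. Summing over these lengths and over the $p$ intervals gives $|G(t-i)|\le C_p|t|^{-cp}$, with $c$ independent of $p$. Hence all derivatives of $e^{-\omega}I(\omega)$ exist and are bounded. This proves the first result of the Introduction.

## Appendix A. Computation of (10) and (11)

Suppose that both $\Omega$ and $J$ contain all levels below $-L$. These levels also stay full between the two exponentials in (4). The amplitude is therefore a minor of $(1-S^\dagger)^{-\alpha}(1-S)^\alpha$, with $S$ now acting on the levels $k\ge-L$. Numbering these levels from zero, the entries of this matrix are

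$$\sum_{j=0}^{\min(l,k)}\frac{(\alpha)_{l-j}\,(-\alpha)_{k-j}}{(l-j)!\,(k-j)!}=\frac{(1+\alpha)_l}{l!}\,\frac{(1-\alpha)_k}{k!}\,\frac{\alpha}{l-k+\alpha},$$

where $(\cdot)_l$ is the Pochhammer symbol. This is a case of the Duduchava–Roch formula [24]. It follows by induction on subtracting the same identity for $(l-1,k-1)$.

Since $(1+\alpha)_l/l!\sim l^\alpha/\Gamma(1+\alpha)$, the row factors cancel from the ratio (10) as $L\to\infty$. The ratio is thus the limit of $\det u_{J\Omega}/\det u_{\Omega\Omega}$, where all index sets are cut at $-L$ and

$$u_{lk}=\frac{\sin\pi\alpha}{\pi(l-k+\alpha)}.$$

By Cramer's rule this is a minor of $T^{(L)}=u_{\Omega^c\Omega}\,u_{\Omega\Omega}^{-1}$. Replacing one row in a Cauchy determinant gives (11) for its entries.

On $\ell^2(\mathbb Z)$ the matrix $u$ has the symbol $e^{i\alpha(\pi-\phi)}$, $0<\phi<2\pi$. It is unitary, and its real part is at least $\cos\pi\alpha$. For $f$ supported in $\Omega$ this gives $\|u_{\Omega\Omega}f\|\ge\cos\pi\alpha\,\|f\|$ and $\|u_{\Omega^c\Omega}f\|\le|\sin\pi\alpha|\,\|f\|$. Hence $\|T^{(L)}\|\le\tan\pi|\alpha|$, and the bound survives the limit.

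Replacing $\alpha$ by $\alpha+1$ in the Cauchy kernel amounts to shifting $J$ up by one level, which leaves a hole at $-L$. The minor acquires the extra column $T^{(L)}_{l,-L}$, which becomes proportional to $1/w_l$ as $L\to\infty$. Up to this shift and a normalization, $V_{\alpha+1}|\Omega\rangle$ is therefore $V_\alpha|\Omega\rangle$ with one more orbital.

## Appendix B. Computation for a finite band

Let $h$ be multiplication by $\epsilon$ in $L^2(\mu)$, where the local density of states $\mu$ is a compactly supported probability measure. Let $h'=h+v|e\rangle\langle e|$, with $e=1$ and any real $v\ne0$. Green's function is $G(\tau)=\langle e^{iH\tau}c\,e^{-iH'\tau}c^\dagger\rangle$, where $c^\dagger$ creates the orbital $e$.

Assume that the supports $\Sigma_h$ of $\mu_h=n\mu$ and $\Sigma_p$ of $\mu_p=(1-n)\mu$ are non-empty finite unions of closed intervals of positive length. Assume also that each measure gives mass at least $cr^\gamma$ to every interval of radius $r\le1$ centred in its support. Define $\kappa$ by (3), with positive charge in $\Sigma_h$ and negative charge in $\Sigma_p$. We prove (16). If $\kappa>0$, Section 7 then gives (2).

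**Closed loops.** By Wick's theorem, $G$ depends only on $\mu_h$ and $\mu_p$. We may therefore work in $L^2(\mu_h)\oplus L^2(\mu_p)$, with $e=1\oplus1$ and the first summand filled. This doubling, and the discretization of a bath by quadrature, are standard devices [25].

Let $P$ project on the first summand, and let $B=e^{sh/2}e^{-sh'}e^{sh/2}$. Then $G(-is)$ equals $D=\det(1-P+PBP)$ times the open line

$$\min_{g=Pg}\,\langle f+g,B(f+g)\rangle,\qquad f=e^{-sh/2}(1-P)e.$$

Since $e^{-Cs}\le B\le e^{Cs}$, the open line is $e^{O(s)}$.

The coefficient of $s^j$ in $B-1$ has trace norm at most $C^j/j!$. It is a combination of the operators $|h^ie\rangle\langle h^{i'}e|$ with $i+i'<j$, whose coefficients are polynomials in moments of order less than $j$. Take $N=\lceil C_1s\rceil$ with $C_1$ large.

Suppose that $\mu_h$ and $\mu_p$ are replaced by measures on the same sets with the same moments up to order $2N$. The terms with $j\le N$ are then unchanged, up to an isometry that respects $P$. The other terms have total trace norm at most $e^{-N}$. Since $B\ge e^{-Cs}$, the change in $\ln D$ is $o(1)$.

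**Discretization.** Put $\eta=N^{-2\gamma-3}$ and $\mathcal Z=\Sigma_h\cap2\eta\mathbb Z$. Let $f$ be a polynomial of degree at most $2N$, with maximum modulus 1 on $\Sigma_h$ and $f\ge0$ on $\mathcal Z$. Markov's inequality gives $\int|f|\,d\mu_h\ge cN^{-2\gamma}$, and $f\ge-C\eta N^2$ on $\Sigma_h$. Hence $\int f\,d\mu_h\ge cN^{-2\gamma}$.

Choose $2N+1$ points $\mathcal Z_0\subset\mathcal Z$ that maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials are bounded by 1 on $\mathcal Z$. With $\theta=N^{-2\gamma-2}$, the functional $\int f\,d\mu_h-\theta\sum_{\mathcal Z_0}f$ is non-negative on the polynomials just considered. By the theorems of Farkas and Carathéodory, it is a non-negative combination of evaluations at no more than $2N+1$ points of $\mathcal Z$.

Add the weight $\theta/8N$ at each of these points, and at up to $N$ further prescribed points of $\mathcal Z$. Compensate on $\mathcal Z_0$ by Lagrange interpolation, which changes each weight there by at most $\theta/2$. Treat $\mu_p$ in the same way on the grid $\eta+2\eta\mathbb Z$. We obtain a system of $O(N)$ levels $x_k$, whose spacings and weights $\mu_k$ are all at least $N^{-C}$.

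**Overlaps.** The perturbed levels $\lambda_k$ solve $v\sum_k\mu_k/(\lambda-x_k)=1$. They interlace the $x_k$, stay at distance at least $N^{-C}$ from them, and satisfy $\sum_k|\lambda_k-x_k|=|v|$.

Write $[A,A']=\prod|z-z'|$, the product over $z\in A$ and $z'\in A'$. For a rank-one potential, Cauchy's formula gives [4]

$$|\langle\Omega|J\rangle|^2=\frac{[x_\Omega,\lambda_{J^c}]\,[x_{\Omega^c},\lambda_J]}{[x_\Omega,x_{\Omega^c}]\,[\lambda_J,\lambda_{J^c}]}.$$

Drop the factors $|x_k-\lambda_k|$, and replace $\lambda_k$ by $x_k$ in all the others. The intervals between $x_k$ and $\lambda_k$ are disjoint. So for each fixed second argument, the total error in the logarithm is at most $\int_{N^{-C}<|u|<C}du/|u|=O(\ln N)$.

With $q_k=\mathbf 1_\Omega(k)-\mathbf 1_J(k)$, the logarithm of $|\langle\Omega|J\rangle|^2e^{-s(E'_J-E_\Omega)}$ therefore equals the right-hand side of (17), up to $O(N\ln N)$. The determinant $D$ is a sum of $e^{O(N)}$ such terms. The smearing argument that led to (19) gives the upper bound in (16).

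For the lower bound, take an admissible $\rho$ whose positive and negative parts have disjoint supports and mass $\beta$, and take $C_1\ge\beta$. Prescribe the $\lfloor\beta s\rfloor$ quantiles of each part, rounded to the grids, and keep the single state $J$ with holes and particles at these points. The points are at least $c/s$ apart, so (17) equals $s^2F(\rho)+o(s^2)$. Taking the supremum over $\rho$ completes the proof.
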